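\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\baselineskip=17pt

\title{The least degree of smooth plane curves and surfaces without rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every prime power $\ell$ there is a smooth plane curve of degree $2\ell+2$ without rational points over the field with $q=\ell^4$ elements. Hence the exponent in the lower bound $d>q^{1/4}$, given by the Weil inequality for the degree of such a curve, is optimal. This solves a problem of Yekhanin, whose examples have degree $q^{1/3+o(1)}$. We also show that the bound $d>q^{1/3}$ for smooth surfaces in $\PP^3$ without rational points is optimal up to a constant factor.
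\end{abstract}

\section{Introduction}

Let $V\subset\PP^n$ be a smooth hypersurface of degree $d$ over the finite field $\F_q$, where $n\geq 2$. The theorems of Weil and Deligne (see \cite{de74}) give
$$\big|\#V(\F_q)-(q^{n-1}+\dots+q+1)\big|\leq (d-1)^n q^{(n-1)/2}.$$
So $V$ has a rational point as soon as $q$ is large compared to $d$, and it is natural to ask how large $q$ really has to be. We call $V$ \emph{pointless} when $V(\F_q)$ is empty, and we denote by $d_n(q)$ the least degree of a smooth pointless hypersurface in $\PP^n$ over $\F_q$. Such hypersurfaces exist for all $n$ and $q$ by \cite{po04}. The inequality above implies
\begin{equation}\label{lower}
d_n(q)>1+q^{\frac{n-1}{2n}}.
\end{equation}
In particular the exponent
$$\alpha_n=\liminf_{q\to\infty}\ \log_q d_n(q)$$
is at least $\frac{n-1}{2n}$.

The fields that carry a pointless curve of genus $3$ or $4$ were determined by E.~Howe, K.~Lauter and J.~Top \cite{hlt05}. The asymptotic problem for plane curves is due to S.~Yekhanin \cite{ye07}. In every characteristic $p>3$ he found a sequence of pointless Fermat curves of degree $q^{1/3+o(1)}$, and so he proved that
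$$\frac14\leq\alpha_2\leq\frac13.$$
As far as we know this gap has not been narrowed since, and $\alpha_n$ was not known for any $n$.

We determine $\alpha_2$ and $\alpha_3$. In both cases (\ref{lower}) is attained up to a constant factor for infinitely many $q$.

\begin{teo}\label{curves}
Let $\ell$ be any prime power and let $q=\ell^4$. Then
$$\ell+2\leq d_2(q)\leq 2\ell+2.$$
In particular $\alpha_2=\frac14$, and the same holds when $q$ runs over the powers of any given prime.
\end{teo}

\begin{teo}\label{surfaces}
Let $\ell=2^m$ with $m\equiv 2 \pmod 6$ and let $q=\ell^3$. Then
$$\ell+2\leq d_3(q)\leq 6\ell+3.$$
In particular $\alpha_3=\frac13$.
\end{teo}

For $n\geq4$ we do not determine $\alpha_n$, but we show that it exceeds the exponent in (\ref{lower}) by at most $\frac1{2n}$.

\begin{teo}\label{higher}
Let $n\geq 2$ and let $\ell>(n+1)^{n+1}$ be a prime power. Then $d_n(\ell^2)\leq (n+1)(\ell+1)$. In particular $\frac12-\frac1{2n}\leq\alpha_n\leq\frac12$.
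\end{teo}

For the first two theorems we start from a hypersurface whose rational points are very special, and we pass to a twisted cover of bounded degree to which none of them lifts. Twists of abelian covers are a known way of removing points from a curve (see for example \cite{st12}). Here the cover must again be a smooth hypersurface, so we use inverse images under endomorphisms of $\PP^n$.

The next section collects the known facts that we need. In Section 3 we study these inverse images and we deduce Theorem \ref{higher}. Theorem \ref{curves} is proved in Section 4 and Theorem \ref{surfaces} in Section 5. The last section lists the first curves of the family.

\section{Background and notation}

We denote by $p$ the characteristic of $\F_q$ and by $\ell$ a power of $p$. Points have coordinates in an algebraic closure $\overline{\F}_q$, and a point is called rational when it is defined over $\F_q$.

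Let $F$ be a form in the variables $x_0,\ldots,x_n$. For a point $P\in\PP^n$ we set
$$dF_P=\sum_{i=0}^n\frac{\partial F}{\partial x_i}(P)\,x_i.$$
This linear form is defined up to a non-zero scalar and it does not depend on the choice of linear coordinates. The form $F$ is \emph{non-singular} if $dF_P\neq0$ at every zero $P$ of $F$. A smooth hypersurface of degree $d$ is the zero set of a non-singular form of degree $d$. It is absolutely irreducible when $n\geq2$, because two components would meet in a singular point.

The inequality of the Introduction comes from the following result (see \cite{de74}, Th\'eor\`eme 8.1).

\begin{teo}\label{deligne}
Let $V\subset\PP^n$ be a smooth hypersurface of degree $d$ over $\F_q$. Then
$$\big|\#V(\F_q)-(q^{n-1}+\dots+q+1)\big|\leq b\,q^{(n-1)/2},$$
where $b=\frac{d-1}{d}\big((d-1)^n-(-1)^n\big)$ is the primitive middle Betti number of $V$.
\end{teo}

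We have $b\leq(d-1)^n$. If $V$ is pointless it follows that $(d-1)^n>q^{(n-1)/2}$, which is (\ref{lower}).

We also use the discriminant of a form (see \cite{dem12}).

\begin{teo}\label{disc}
Let $r\geq1$ and $e\geq2$. Over any field there is a non-zero polynomial of degree $r(e-1)^{r-1}$, in the coefficients of a form of degree $e$ in $r$ variables, that vanishes exactly when the form is singular.
\end{teo}

The \emph{Hermitian curve} is the smooth plane curve
$$H:\quad x^{\ell+1}+y^{\ell+1}+z^{\ell+1}=0.$$
Its tangent line at the point $(x_0:y_0:z_0)$ is $x_0^\ell x+y_0^\ell y+z_0^\ell z=0$. The next property of $H$ is classical: it follows from the maximality of $H$ over $\F_{\ell^2}$ (see \cite{sti09}, Chapters 5 and 6). We believe that it also underlies the examples of \cite{ye07}. We include a direct proof.

\begin{lem}\label{herm}
Every point of $H$ defined over $\F_{\ell^4}$ is defined over $\F_{\ell^2}$.
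\end{lem}

\begin{proof}
Let $v_0\in\F_{\ell^4}^3$ represent such a point, with one coordinate equal to $1$. Let $v_i$ be obtained by raising the coordinates of $v_0$ to the power $\ell^i$, so that $v_4=v_0$. For the standard bilinear form the equation of $H$ reads $v_0\cdot v_1=0$. Hence $v_i\cdot v_{i+1}=0$ for all $i$, and the span of $v_0,v_2$ is orthogonal to the span of $v_1,v_3$. These two spans are conjugate, so they have the same dimension, and the sum of their dimensions is at most $3$. Therefore $v_2$ is proportional to $v_0$. By the normalization $v_2=v_0$.
\end{proof}

\section{Twisted covers of hypersurfaces}

In this section $V\subset\PP^n$ is the zero set of a form $F$ of degree $d$ over $\F_q$.

\begin{defin}\label{transv}
A basis $t_0,\ldots,t_n$ of the space of linear forms over $\F_q$ is \emph{transversal} to $V$ if there is no point $P\in V$ such that $dF_P$ lies in the $\overline{\F}_q$-span of those $t_i$ that vanish at $P$.
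\end{defin}

\begin{prop}\label{kummer}
Let $t_0,\ldots,t_n$ be transversal to $V$. Let $k$ be a positive integer prime to $p$ and let $a_0,\ldots,a_n\in\F_q^*$. Write $F$ as a form in $t_0,\ldots,t_n$ and let $V'$ be the zero set of
$$F(a_0X_0^k,\ldots,a_nX_n^k).$$
\begin{enumerate}[\upshape (i)]
\item The hypersurface $V'$ is smooth of degree $kd$.
\item Assume that for every $P\in V(\F_q)$ there are indices $i$ and $j$ with $t_i(P)t_j(P)\neq0$ such that
$$\frac{a_j\,t_i(P)}{a_i\,t_j(P)}$$
is not a $k$-th power in $\F_q$. Then $V'$ is pointless.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P'=(\xi_0:\ldots:\xi_n)$ be a point of $V'$ and let $P\in V$ be the point with $t_i(P)=a_i\xi_i^k$. The derivative of the equation of $V'$ with respect to $X_i$ takes at $P'$ the value
$$k a_i\,\xi_i^{k-1}\frac{\partial F}{\partial t_i}(P).$$
If all these values are zero, then $\frac{\partial F}{\partial t_i}(P)=0$ whenever $t_i(P)\neq0$. This contradicts transversality, and (i) follows.

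If $P'$ is rational then so is $P$, and each quotient as in (ii) is equal to $(\xi_i/\xi_j)^k$. This proves (ii).
\end{proof}

\begin{oss}
When $k$ divides $q-1$ the map $V'\to V$ is an abelian cover with group $(\mathbb{Z}/k\mathbb{Z})^n$, and the different choices of $a_0,\ldots,a_n$ give its twists.
\end{oss}

As a first application we prove the bound in arbitrary dimension.

\begin{proof}[Proof of Theorem \ref{higher}]
Let $q=\ell^2$ and choose $\omega\in\F_q\setminus\F_\ell$. Let $N(x_0,\ldots,x_n)$ be the norm form of $\F_{\ell^{n+1}}/\F_\ell$ with respect to some basis. It has degree $n+1$ and it has no zero in $\PP^n(\F_\ell)$. We consider the forms
$$F=N+\omega B,$$
where $B$ is a form of degree $n+1$ over $\F_\ell$. Since $1$ and $\omega$ are linearly independent over $\F_\ell$, no such $F$ has a zero in $\PP^n(\F_\ell)$.

For a non-empty subset $I$ of $\{0,\ldots,n\}$ let $F_I$ be the form in the variables $x_i$, $i\in I$, obtained from $F$ by setting the other variables equal to zero. By Theorem \ref{disc} the product of the discriminants of all the $F_I$ is a non-zero polynomial in the coefficients of $B$, of degree
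$$\sum_{r=1}^{n+1}\binom{n+1}{r}r\,n^{r-1}=(n+1)^{n+1}<\ell.$$
Such a polynomial cannot vanish for all values of its variables in $\F_\ell$. So we can choose $B$ in such a way that every $F_I$ is non-singular.

Then $x_0,\ldots,x_n$ is transversal to the zero set of $F$. Indeed a point $P$ violating Definition \ref{transv} would be a singular zero of $F_I$, where $I$ is the set of indices of the non-zero coordinates of $P$. By Proposition \ref{kummer}(i) the hypersurface
$$F(X_0^{\ell+1},\ldots,X_n^{\ell+1})=0$$
is smooth of degree $(n+1)(\ell+1)$. It is pointless because $\xi^{\ell+1}\in\F_\ell$ for all $\xi\in\F_q$. The lower bound for $\alpha_n$ is (\ref{lower}).
\end{proof}

\section{A refinement of Yekhanin's bound}

In this section $q=\ell^4$. By Lemma \ref{herm} the rational points of $H$ have their coordinates in a subfield of $\F_q$. This forces all of them to split in certain covers of small degree. The simplest case is that of diagonal curves, and it already gives the value of $\alpha_2$.

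\begin{prop}\label{diagonal}
Let $k\geq3$ be a divisor of $\ell^2+1$, let $d=k(\ell+1)$ and let $\gamma$ be a generator of $\F_q^*$. Then the smooth curve
$$X^d+\gamma^{\ell+1}Y^d+\gamma^{2(\ell+1)}Z^d=0$$
is pointless over $\F_q$. When $\ell\equiv\pm2\pmod5$ one can take $k=5$.
\end{prop}

\begin{proof}
A rational point $(X:Y:Z)$ gives the point $(X^k:\gamma Y^k:\gamma^2Z^k)$ of $H(\F_q)$. At least two of its coordinates are non-zero. By Lemma \ref{herm} their ratio lies in $\F_{\ell^2}^*$, which is generated by the $k$-th power $\gamma^{\ell^2+1}$. So $\gamma$ or $\gamma^2$ is a $k$-th power. This is impossible because $k\geq3$ and $k$ divides $q-1$.
\end{proof}

The integer $\ell^2+1$ need not have a small odd divisor. In order to treat every $\ell$, and to improve the constant, we substitute quadratic forms in the equation of $H$. In odd characteristic we branch along two lines that are conjugate over $\F_{\ell^2}$.

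\begin{prop}\label{odd}
Let $\ell$ be odd and let $\theta\in\F_q$ be a square root of a non-square of $\F_{\ell^2}$. Then the curve
\begin{equation}\label{eqodd}
(X^2-\theta Y^2)^{\ell+1}+\theta^{\ell+1}(X^2+\theta Y^2)^{\ell+1}+Z^{2\ell+2}=0
\end{equation}
is smooth and pointless over $\F_q$.
\end{prop}

\begin{proof}
We have $\theta^{\ell^2}=-\theta$. Since $(\ell^2+1)/2$ is odd, we get
$$\theta^{(q-1)/2}=\big(\theta^{\ell^2-1}\big)^{(\ell^2+1)/2}=-1,$$
so $\theta$ is not a square in $\F_q$. Consider the basis
$$t_0=y+\theta x,\qquad t_1=y-\theta x,\qquad t_2=z.$$
The substitution $t_0=X^2$, $t_1=\theta Y^2$, $t_2=Z^2/(2\theta)$ amounts to
$$(x:y:z)=\big(X^2-\theta Y^2:\theta(X^2+\theta Y^2):Z^2\big),$$
and it turns the equation of $H$ into (\ref{eqodd}). So it is enough to check the hypotheses of Proposition \ref{kummer} for $V=H$ and $k=2$.

The point $(0:0:1)$ is not on $H$. By Lemma \ref{herm} the points $(1:\pm\theta:0)$ and $(\pm\theta:1:0)$ are not on $H$ either. The points at which two of the $t_i$ vanish are $(0:0:1)$ and $(1:\pm\theta:0)$, so at most one $t_i$ vanishes at any point of $H$. Suppose that one of the lines $t_i=0$ is the tangent line of $H$ at $(x_0:y_0:z_0)$. Then $(x_0^\ell:y_0^\ell:z_0^\ell)$ is equal to $(\pm\theta:1:0)$ or to $(0:0:1)$. But this point lies on $H$, because $H$ is defined over $\F_p$. This contradiction shows that the basis is transversal.

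Now let $P=(x:y:z)\in H(\F_q)$. By Lemma \ref{herm} we may assume that $x,y,z\in\F_{\ell^2}$. As $(x,y)\neq(0,0)$ and $\theta\notin\F_{\ell^2}$, we have $t_0(P)\neq0$. Moreover $t_1(P)=t_0(P)^{\ell^2}$. Hence
$$\frac{t_1(P)}{\theta\, t_0(P)}=\frac{t_0(P)^{\ell^2-1}}{\theta}$$
is not a square in $\F_q$, as required.
\end{proof}

In characteristic $2$ we replace the square roots by Artin--Schreier equations.

\begin{prop}\label{even}
Let $\ell$ be even and let $a\in\F_q$ have trace $1$ over $\F_2$. Then the curve
\begin{equation}\label{eqeven}
(X^2+XZ+aZ^2)^{\ell+1}+(Y^2+XY+aX^2)^{\ell+1}+Z^{2\ell+2}=0
\end{equation}
is smooth and pointless over $\F_q$.
\end{prop}

\begin{proof}
We set $u=X^2+XZ+aZ^2$ and $v=Y^2+XY+aX^2$. There is no point of the curve with $X=Z=0$. So $u$ and $Z$ have no common zero on the curve, and $(u:v:Z^2)$ defines a map from the curve to $H$.

Suppose that $(X:Y:Z)$ is a rational point of the curve. If $Z\neq0$ then $u/Z^2=\xi^2+\xi+a$ with $\xi=X/Z$. If $Z=0$ then $v/u=\xi^2+\xi+a$ with $\xi=Y/X$. In both cases a ratio of two coordinates of a point of $H(\F_q)$ has trace $1$ from $\F_q$ to $\F_2$. By Lemma \ref{herm} this ratio lies in $\F_{\ell^2}$, on which that trace vanishes because $[\F_q:\F_{\ell^2}]=2$. So the curve is pointless.

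The derivatives of (\ref{eqeven}) with respect to $X$, $Y$ and $Z$ are
$$u^\ell Z+v^\ell Y,\qquad v^\ell X,\qquad u^\ell X.$$
At a singular point with $X\neq0$ we would have $u=v=0$, and then $Z=0$ by (\ref{eqeven}), which we have excluded. So a singular point has the form $(0:Y:1)$, and it satisfies
$$Y^{2\ell+1}=a^\ell,\qquad Y^{2\ell+2}=a^{\ell+1}+1.$$
Then $Y=(a^{\ell+1}+1)/a^\ell$ and the point is rational. Since the curve is pointless, there are no singular points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
The upper bound follows from Propositions \ref{odd} and \ref{even}. The lower bound is (\ref{lower}) for $n=2$. Since (\ref{lower}) holds for every $q$, we obtain the last assertion by letting $\ell$ run over the powers of a given prime.
\end{proof}

\begin{oss}
A.~Cafure and G.~Matera \cite{cm06} proved that an absolutely irreducible polynomial of degree $d$ over $\F_q$, in any number of variables, has a zero over $\F_q$ when $q>2d^4$. Setting $Z=1$ in (\ref{eqodd}) or (\ref{eqeven}) shows that in this statement the exponent $4$ cannot be lowered, and that the factor $2$ cannot be replaced by a number smaller than $\frac1{16}$.
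\end{oss}

\section{Surfaces in characteristic two}

In this section $\ell=2^m$ with $m\equiv2\pmod6$ and $q=\ell^3$. We write
$$\Tr(a)=a+a^\ell+a^{\ell^2}$$
for the trace from $\F_q$ to $\F_\ell$. The condition on $m$ has the following consequences. The integer $q-1$ is divisible by $3$. The field $\F_8$ is contained in $\F_q$ and $\F_8\cap\F_\ell=\F_2$. Finally
\begin{equation}\label{f8}
a^\ell=a^4\quad\mbox{and}\quad \Tr(a)=a+a^2+a^4\qquad\mbox{for all }a\in\F_8.
\end{equation}

We first construct a smooth surface with exactly one rational point. It is an Artin--Schreier cover whose points are governed by quadratic forms over $\F_2$, as for the curves of G.~van der Geer and M.~van der Vlugt \cite{gv92}. We introduce the symmetric bi-additive operation
$$a*b=ab+ab^\ell+a^\ell b.$$
For $a,b\in\F_q$ we have $\Tr(ab^{\ell^2})=\Tr(a^\ell b)$, and therefore
\begin{equation}\label{star}
\Tr(a*b)=\Tr\big(a(b+b^\ell+b^{\ell^2})\big)=\Tr(a)\Tr(b).
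\end{equation}
So a product of two traces is the trace of a polynomial of degree only $\ell+1$. In characteristic $2$ we also have $\Tr(b^2)=\Tr(b)^2$, and this allows us to treat every cubic polynomial in two traces. We define the polynomials
\begin{align*}
Q(x,y)&=x*x^2+x*y^2+y*y^2+x*y+x+y+1,\\
L(z)&=(z^2+z)^\ell+z^2+z,
\end{align*}
both with coefficients in $\F_2$.

\begin{lem}\label{affine}
The equation $L(z)=Q(x,y)$ has no solution in $\F_q^3$.
\end{lem}

\begin{proof}
Let $x,y,z\in\F_q$. Clearly $\Tr(L(z))=0$. We set $s=\Tr(x)$ and $t=\Tr(y)$. By (\ref{star}) we get
$$\Tr(Q(x,y))=s^3+st^2+t^3+st+s+t+1=
\det\begin{pmatrix}s&t&1\\ 1&s+1&t\\ t&t+1&s+1\end{pmatrix}.$$
Let $\rho\in\F_8$ satisfy $\rho^3=\rho+1$. Since $\rho\notin\F_\ell$, the elements $1,\rho,\rho^2$ form a basis of $\F_q$ over $\F_\ell$. The rows of the matrix are the coordinates of $\beta$, $\beta\rho$ and $\beta\rho^2$ in this basis, where $\beta=s+t\rho+\rho^2\neq0$. So the determinant is the norm of $\beta$, and it is not zero.
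\end{proof}

The polynomial $Q$ has degree $2\ell+1$ and its leading form is
$$T(x,y)=x^{2\ell+1}+xy^{2\ell}+y^{2\ell+1}.$$
Its other terms have degree at most $\ell+2$, which is smaller than $2\ell$ because $\ell\geq4$. Let $S\subset\PP^3$ be the zero set of the form
$$F(x,y,z,w)=w^{2\ell+1}\big(L(z/w)+Q(x/w,y/w)\big).$$
Then
\begin{equation}\label{infty}
F\equiv T(x,y)+z^{2\ell}w\pmod{w^2}.
\end{equation}

\begin{lem}\label{onepoint}
The only rational point of $S$ is $O=(0:0:1:0)$.
\end{lem}

\begin{proof}
By Lemma \ref{affine} and (\ref{infty}), the rational points of $S$ are the rational solutions of $w=T(x,y)=0$. If $y=0$ then $x=0$ and we find $O$. Otherwise $u=x/y\in\F_q$ satisfies $u^{2\ell+1}+u+1=0$. This means that $u^{2\ell}=\mu(u)$, where $\mu(u)=(u+1)/u$. The fractional linear map $\mu$ is defined over $\F_2$ and has order $3$. Hence
$$u=\mu^3(u)=u^{(2\ell)^3}=u^{8q}=u^8,$$
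and $u\in\F_8$. By (\ref{f8}) we have $u^{2\ell}=u$, so $u^2+u+1=0$. This equation has no solution in $\F_8$.
\end{proof}

In order to remove the point $O$ we need a transversal basis. The required computation is contained in the next Lemma, where $Q_x$ and $Q_y$ denote the partial derivatives of $Q$.

\begin{lem}\label{critical}
The equations $Q=xQ_x=yQ_y=0$ have no common solution in $\overline{\F}_q^{\,2}$.
\end{lem}

\begin{proof}
Let $(x,y)$ be a solution. It is not $(0,0)$, because $Q(0,0)=1$.

Suppose that exactly one of $x$ and $y$ is zero and let $u$ be the other one. Then $u$ is a multiple root of the polynomial
$$R(U)=Q(U,0)=Q(0,U)=U^{2\ell+1}+U^{\ell+2}+U^3+U+1.$$
We have $R'=(U^\ell+U+1)^2$ and $R=UR'+U^{\ell+2}+1$. So $u^\ell=u+1$ and $u^{\ell+2}=1$. It follows that $u^3+u^2+1=0$, so $u\in\F_8\setminus\F_2$. On the other hand $u^{\ell^2}=u^\ell+1=u$, while $u^{\ell^2}=u^{16}=u^2$ by (\ref{f8}). This is a contradiction.

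In the remaining case $Q=Q_x=Q_y=0$. We set $A=x^\ell+x$ and $B=y^\ell+y$. Then
$$Q_x=A^2+B^2+B+1,\qquad Q_y=B^2+A+1.$$
So $A=B^2+1$ and $B^4+B^2+B=0$. Hence $A$ and $B$ lie in $\F_8$, and (\ref{f8}) gives $\Tr(B)=0$ and $\Tr(A)=1$. Since $x^q+x=\Tr(A)$ and $y^q+y=\Tr(B)$, we obtain
\begin{equation}\label{conj}
x^q=x+1,\qquad y^q=y.
\end{equation}
In particular $Q(x+1,y)=Q(x,y)^q=0$. From the bi-additivity of $*$ and the identity $1*b=b^\ell$ we get
$$0=Q(x+1,y)+Q(x,y)=(x^2+x+y^2+y)^\ell.$$
Therefore $x+y\in\F_2$, which contradicts (\ref{conj}).
\end{proof}

\begin{prop}\label{basis}
The basis $x$, $y$, $z$, $z+w$ is transversal to $S$. In particular $S$ is smooth.
\end{prop}

\begin{proof}
Let $P=(x_0:y_0:z_0:w_0)$ be a point of $S$, and suppose that $dF_P$ lies in the span of the forms of the basis that vanish at $P$.

Assume first that $w_0=0$. By (\ref{infty}) we have $T(x_0,y_0)=0$ and
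$$dF_P=(x_0+y_0)^{2\ell}\,x+y_0^{2\ell}\,y+z_0^{2\ell}\,w.$$
If $x_0y_0=0$ then $x_0=y_0=0$, so $P=O$ and $dF_P=w$. But the only forms of the basis that vanish at $O$ are $x$ and $y$. If $x_0y_0\neq0$ then $dF_P$ must lie in the span of $z$ and $z+w$, whereas its coefficient of $y$ is not zero. Both cases are impossible.

Assume now that $w_0=1$. The coefficients of $x$, $y$ and $z$ in $dF_P$ are $Q_x(x_0,y_0)$, $Q_y(x_0,y_0)$ and $L'(z_0)=1$. Since the last one is not zero, one of $z$ and $z+w$ vanishes at $P$. So $z_0\in\F_2$ and $Q(x_0,y_0)=L(z_0)=0$. Moreover the coefficient of $x$ vanishes unless $x_0=0$, and the coefficient of $y$ vanishes unless $y_0=0$. This contradicts Lemma \ref{critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Since $3$ divides $q-1$, there is an element $\gamma\in\F_q^*$ that is not a cube. We apply Proposition \ref{kummer} to $S$ and to the basis of Proposition \ref{basis}, with $k=3$ and $(a_0,a_1,a_2,a_3)=(1,1,1,\gamma)$. We obtain the smooth surface
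$$F(X^3,\,Y^3,\,Z^3,\,Z^3+\gamma W^3)=0$$
of degree $6\ell+3$. By Lemma \ref{onepoint} the only rational point of $S$ is $O$. At this point $z=z+w=1$, and $\gamma$ is not a cube, so the new surface is pointless by Proposition \ref{kummer}(ii). Hence $d_3(q)\leq6\ell+3$ and $\alpha_3\leq\frac13$. The lower bounds are given by (\ref{lower}) for $n=3$.
\end{proof}

\begin{oss}
All our constructions use a large subfield of $\F_q$, and they say nothing about prime fields. We do not know whether $\alpha_n=\frac{n-1}{2n}$ for $n\geq4$, or whether the exponent $\frac13$ for surfaces is attained in odd characteristic.
\end{oss}

\section{Tables}

The table describes the curves of Theorem \ref{curves} for $\ell\leq13$. The third column is the lower bound for $d_2(q)$. The next two columns give the degree $d=2\ell+2$ and the genus $g=\ell(2\ell+1)$ of our curve; we do not claim that this degree is the least possible. The last column contains a polynomial over $\F_p$. Any of its roots can be taken as $\theta$ in (\ref{eqodd}) when $\ell$ is odd, and as $a$ in (\ref{eqeven}) when $\ell$ is even.

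\begin{center}
\textbf{Smooth pointless plane curves for $q=\ell^4$}

\medskip
\begin{tabular}{|r|r|c|c|c|l|}
\hline
$\ell$ & $q$ & $\ell+2$ & $d$ & $g$ & polynomial\\
\hline
\hline
2 & 16 & 4 & 6 & 10 & $U^4+U^3+1$\\
\hline
3 & 81 & 5 & 8 & 21 & $U^4+U^2+2$\\
\hline
4 & 256 & 6 & 10 & 36 & $U^8+U^7+U^2+U+1$\\
\hline
5 & 625 & 7 & 12 & 55 & $U^4-2$\\
\hline
7 & 2401 & 9 & 16 & 105 & $U^4+U^2+3$\\
\hline
8 & 4096 & 10 & 18 & 136 & $U^4+U^3+1$\\
\hline
9 & 6561 & 11 & 20 & 171 & $U^8+U^4+2$\\
\hline
11 & 14641 & 13 & 24 & 253 & $U^4+U^2+7$\\
\hline
13 & 28561 & 15 & 28 & 351 & $U^4-2$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{9}

\bibitem{cm06} A.~Cafure and G.~Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. 12 (2006), 155--185.

\bibitem{de74} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. 43 (1974), 273--307.

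\bibitem{dem12} M.~Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. (2) 58 (2012), 333--373.

\bibitem{gv92} G.~van der Geer and M.~van der Vlugt, \emph{Reed--Muller codes and supersingular curves. I}, Compositio Math. 84 (1992), 333--367.

\bibitem{hlt05} E.~W.~Howe, K.~E.~Lauter and J.~Top, \emph{Pointless curves of genus three and four}, in: Arithmetic, Geometry and Coding Theory (AGCT 2003), S\'emin. Congr. 11, Soc. Math. France, Paris, 2005, 125--141.

\bibitem{po04} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) 160 (2004), 1099--1127.

\bibitem{sti09} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Grad. Texts in Math. 254, Springer, Berlin, 2009.

\bibitem{st12} C.~Stirpe, \emph{An upper bound for the genus of a curve without points of small degree}, arXiv preprint, 2012.

\bibitem{ye07} S.~Yekhanin, \emph{A note on plane pointless curves}, Finite Fields Appl. 13 (2007), 418--422.

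\end{thebibliography}

\end{document}
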